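\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Vt}{\widetilde V}
\newcommand{\Gb}{\overline\Gamma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Integrable modules for twisted toroidal EALAs]
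{An elementary classification of integrable modules for twisted toroidal
extended affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Eswara Rao, Sharma and
Batra describing the irreducible integrable modules, with finite dimensional
weight spaces and non-zero level, for a twisted toroidal extended affine Lie
algebra in at least three variables. A product of four reflections translates
all weights of such a module by the same amount. This yields both the highest
weight space and an action of Laurent polynomials on it. The remaining finite
dimensional problem is solved by a lemma on Poisson brackets and a comparison
of degrees.
\end{abstract}

\maketitle

\section{Introduction}

Extended affine Lie algebras (EALAs) are the analogues in several variables of
affine Kac--Moody algebras. Apart from one family of type $A$, they are built
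from multiloop algebras \cite{ABFP}. The twisted toroidal EALA $\TT$ is obtained
from a multiloop algebra in $n+1$ variables by forming a central extension and
adjoining the vector fields of divergence zero.

Modules for these algebras were constructed with vertex operators by Billig
\cite{B2} and by Billig and Lau \cite{BL}. Irreducible integrable modules with
finite dimensional weight spaces were classified for affine algebras starting
with Chari \cite{C}, for toroidal algebras in \cite{R}, for full toroidal
algebras and their twisted forms in \cite{RJ,RB}, and for toroidal EALAs in two
variables in \cite{CLT}. For $n\ge2$, Eswara Rao, Sharma and Batra
\cite[Theorem 5.1]{RSB} showed that such a $\TT$-module $V$ of positive level is
the irreducible quotient of a module induced from an explicit module of tensor
fields. Our purpose is to give a simpler proof of their theorem.

The proof in \cite{RSB} draws on several substantial results. The existence of
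a highest weight space, and a complete reducibility theorem, are adapted from
\cite{RB}. The action of the central extension is found from the classification
in \cite{R}, the theory of Weyl modules \cite{CP} and the method of Guo and Liu
\cite{GL}. The last step uses the representation theory of equivariant map
algebras \cite{NSS} and the classification of jet modules by Billig and Talboom
\cite{BT}. The recent work of Mukherjee \cite{Mu} on divergence zero vector
fields extended by functions also follows \cite{GL} and then invokes \cite{BT}.
The proof below uses none of these results. It needs only the four textbook
facts listed in Section \ref{sec2}. It also shows that two of the parameters in
\cite{RSB} are determined by the others.

We keep the outline of \cite{RB,RSB}: pass from $V$ to its highest weight space
$M$, and from $M$ to a finite dimensional quotient $\Vt$. Several devices also
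have precedents. Weyl group translations and invertible central operators are
used in \cite{R,RSB}. The local nilpotence step in Lemma \ref{field} is that of
\cite[Lemma 3.2]{GLZ}, and Lemma \ref{jump} is a form of the finite rank
argument familiar from exp-polynomial modules (compare \cite{BZ}). The plan of
proving that the action on $\Vt$ is polynomial and then discarding its higher
terms is due to Billig \cite{B1} and is followed in \cite{BT}. We replace the
difference calculus of those papers by Lemma \ref{poisson}. Its starting point
is Herstein's observation \cite{He} that a Lie ideal gives rise to an
associative subalgebra (see also \cite{G}).

The paper is arranged as follows. Section \ref{sec2} defines $\TT$. In Section
\ref{sec3} we construct operators $T_r$ that translate all weights of $V$ at
once. We use them to find $M$ (Theorem \ref{top}) and to determine the action of
the central extension on it (Proposition \ref{center}). In Section \ref{sec4} we
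determine $\Vt$, treating the vector fields, the loop algebra and the elements
$t^rd_0$ together. Section \ref{sec5} describes the modules and concludes with
the classification, Theorem \ref{main}.

\section{}\label{sec2}

Throughout, $n\ge 2$. Coordinates on $\CC^{n+1}$ are numbered $0,\dots,n$, and
$(u,v)$ is the standard bilinear form. We identify $\CC^n$ and $\ZZ^n$ with the
vectors whose zeroth coordinate vanishes. Put
$t^k=t_0^{k_0}\cdots t_n^{k_n}$, $d_i=t_i\,\partial/\partial t_i$ and
$A_n=\CC[t_1^{\pm1},\dots,t_n^{\pm1}]$.

Let $\fg$ be a finite dimensional simple complex Lie algebra, and let
$(\cdot|\cdot)$ be a positive multiple of its Killing form. Let
$\sigma_0,\dots,\sigma_n$ be commuting automorphisms of orders $m_0,\dots,m_n$,
and let $\xi_i$ be a primitive $m_i$-th root of unity. Set
\[
\Gamma=m_1\ZZ\oplus\dots\oplus m_n\ZZ,\qquad \Gb=m_0\ZZ\oplus\Gamma,\qquad
\Lambda=\ZZ^n/\Gamma\subset\ZZ^{n+1}/\Gb .
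\]
For $k\in\ZZ^{n+1}$ let
$\fg_{\bar k}=\{x\in\fg:\sigma_ix=\xi_i^{k_i}x\text{ for all }i\}$. The
multiloop algebra $LT$ is spanned by the elements $x(k)=x\otimes t^k$ with
$x\in\fg_{\bar k}$. In \cite{RSB} it is required to be a Lie torus. Of that
hypothesis we need only the following part: \emph{$\fg_{\bar0}$ is simple}. Fix
a Cartan subalgebra $\fh$ of $\fg_{\bar0}$ and a system of positive roots.

Let $Z$ be spanned by the symbols $K(v,r)=\sum_i v_it^rK_i$, where
$v\in\CC^{n+1}$ and $r\in\Gb$, modulo the relations $K(r,r)=0$. Let $\mathcal S$
be spanned by the vector fields $D(u,r)=\sum_iu_it^rd_i$, where $u\in\CC^{n+1}$,
$r\in\Gb$ and $(u,r)=0$.

\begin{dfn}
The \emph{twisted toroidal EALA} is $\TT=LT\oplus Z\oplus\mathcal S$, where
$[Z,LT\oplus Z]=0$ and
\begin{align*}
[x(k),x'(l)]&=[x,x'](k+l)+(x|x')K(k,k+l),\\
[D(u,r),x(k)]&=(u,k)\,x(k+r),\\
[D(u,r),K(v,s)]&=(u,s)K(v,r+s)+(u,v)K(r,r+s),\\
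[D(u,r),D(v,s)]&=D\big((u,s)v-(v,r)u,\,r+s\big)-c_\phi(u,s)(v,r)K(r,r+s).
\end{align*}
\end{dfn}

Here $(x|x')=0$ unless $k+l\in\Gb$, and $c_\phi\in\CC$ is arbitrary. The second
cocycle allowed in \cite{RSB} vanishes on $\mathcal S$.

We shall use the following standard facts; for the first three see
\cite[Chapter 3]{K} and \cite{Hu}.

\begin{enumerate}
\item[(F1)] Let $e,f$ be root vectors for roots $\gamma,-\gamma$, forming an
$\fsl_2$-triple with $h=[e,f]$. Suppose they act locally nilpotently on a weight
module $V$, and let $\mu$ be a weight. Then $\mu(h)\in\ZZ$, and $\mu-\gamma$ is a
weight if $\mu(h)>0$. The operator $\exp(e)\exp(-f)\exp(e)$ maps $V_\mu$ onto
$V_{\mu-\mu(h)\gamma}$.
\item[(F2)] An integrable module for a finite dimensional simple Lie algebra is
a direct sum of finite dimensional irreducible modules. Each of these has a
weight in the finite set consisting of $0$ and the minuscule weights.
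\item[(F3)] A solvable ideal of a Lie algebra acts by scalars on every finite
dimensional irreducible module.
\item[(F4)] A derivation $\partial$ of a commutative $\CC$-algebra preserves the
nilradical. (Indeed, $\partial^j(a^j)\equiv j!\,(\partial a)^j$ modulo $a$.)
\end{enumerate}

\section{}\label{sec3}

Let $\HH=\fh\oplus\bigoplus_i\CC K_i\oplus\bigoplus_i\CC d_i$. Extend elements
of $\fh^*$ by zero on the $K_i$ and $d_i$. For $k\in\ZZ^{n+1}$ define
$\delta_k\in\HH^*$ by $\delta_k(d_i)=k_i$ and $\delta_k(\fh)=\delta_k(K_i)=0$.
Every root of $\TT$ has the form $\nu+\delta_k$, with $\nu$ in the weight
lattice of $\fg_{\bar0}$. It is called \emph{real} if $\nu\ne0$.

Choose a total order on the weight lattice which is compatible with addition
and makes the positive roots positive. Order the pairs $(k_0,\nu)$
lexicographically. The sign of $(k_0,\nu)$ defines a triangular decomposition
\[
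\TT=\TT^-\oplus\TT^0\oplus\TT^+,
\]
which for a Lie torus is the one used in \cite{RSB}. Let
$\fg(0)=\bigoplus_{\bar k\in\Lambda}\fg(0)_{\bar k}$, where $\fg(0)_{\bar k}$ is
the centralizer of $\fh$ in $\fg_{\bar k}$. Note that $\fg(0)_{\bar0}=\fh$. The
algebra $\TT^0$ is spanned by the $x(k)$ with $k\in\ZZ^n$ and
$x\in\fg(0)_{\bar k}$, together with the $K(v,r)$ and $D(u,r)$ with
$r\in\Gamma$.

\begin{dfn}
A $\TT$-module is \emph{integrable} if it is a direct sum of finite dimensional
weight spaces for $\HH$ and every real root vector acts locally nilpotently.
\end{dfn}

From now on $V$ is an irreducible integrable module on which $K_0$ acts as a
scalar $C_0>0$ and $K_1,\dots,K_n$ act as zero.

\subsection{}
Let $e,f,h\in\fg_{\bar0}$ be an $\fsl_2$-triple for the highest root $\theta$,
so that $(h|h)=2(e|f)>0$. For $q\in\Gb$ the elements
\[
e(q),\qquad f(-q),\qquad h_q=h+(e|f)K(q,0)
\]
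form an $\fsl_2$-triple for the root $\theta+\delta_q$. Let $\tau_q$ be the
operator on $V$ attached to it by (F1). It commutes with $Z$. Put
\[
p=(m_0,0,\dots,0),\qquad N=(e|f)\,m_0C_0 .
\]
For every weight $\mu$ of $V$ we have
\begin{equation}\label{coroot}
\mu(h_{jp+r})=\mu(h)+jN\qquad(j\in\ZZ,\ r\in\Gamma).
\end{equation}
In particular $N$ is a positive integer.

\begin{lem}\label{period}
For each $r\in\Gamma$ there is an invertible operator $T_r$ on $V$ which
commutes with $Z$ and maps $V_\mu$ onto $V_{\mu+N\delta_r}$ for every weight
$\mu$.
\end{lem}

\begin{proof}
The elements $h_q$ and $h_{q+r}$ act in the same way on $V$. Hence
$\tau_{q+r}\tau_q$ maps $V_\mu$ onto $V_{\mu+\mu(h_q)\delta_r}$. By
\eqref{coroot} we may take $T_r=\tau_{p+r}\tau_p(\tau_r\tau_0)^{-1}$.
\end{proof}

Fix a weight $\mu_0$ of $V$. The \emph{height} of a weight $\mu$ is the integer
$\hgt\mu=(\mu-\mu_0)(d_0)$.

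\begin{thm}\label{top}
Among the pairs $(\hgt\mu,\mu|_\fh)$, with $\mu$ a weight of $V$, there is a
largest one. The corresponding joint eigenspace $M$ of $d_0$ and $\fh$ is an
irreducible $\TT^0$-module, and $\TT^+M=0$.
\end{thm}

\begin{proof}
A joint eigenspace of $d_0,\dots,d_n$ is an integrable $\fg_{\bar0}$-module with
finite dimensional weight spaces, so it is finite dimensional by (F2). Since
$\ZZ^n/N\Gamma$ is finite, Lemma \ref{period} shows that only finitely many
restrictions $\mu|_\fh$ occur at each height. For the first assertion it
therefore suffices to bound the heights from above.

Let $b\ge0$ be an upper bound for $\mu(h)$ on the weights of heights
$0,\dots,m_0-1$. We claim that
\begin{equation}\label{bound}
|\mu(h)|\le b+2\qquad\text{whenever }\hgt\mu\ge0 .
\end{equation}
Using $\tau_0$, we may assume $\mu(h)>0$. Choose $i\ge0$ with
$0\le\hgt\mu-im_0<m_0$. Then $\mu(h_{ip})>0$, so $\mu-\theta-\delta_{ip}$ is a
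weight. Hence $\mu(h)-2\le b$, as claimed.

Now fix an integer $j$ with $jN>b+2$, and let $\hgt\mu\ge0$. The operator
$\tau_{jp}$ gives the weight $\mu'=\mu-(\mu(h)+jN)(\theta+\delta_{jp})$, and
\[
\mu'(h)=-\mu(h)-2jN<-(b+2).
\]
By \eqref{bound}, $\mu'$ has negative height. Thus
$\hgt\mu<(\mu(h)+jN)jm_0<2j^2Nm_0$.

So $M$ exists. It is stable under $\TT^0$, and $\TT^+M=0$ by maximality. If $U$
is a non-zero $\TT^0$-submodule of $M$, then $V=\mathcal U(\TT^-)U$ by the
Poincar\'e--Birkhoff--Witt theorem. Comparing top components gives $U=M$.
\end{proof}

Let $\fh$ act on $M$ by $\lambda\in\fh^*$, and let $d_0$ act by $\chi_0\in\CC$.
For a suitable $\alpha\in\CC^n$ we have $M=\bigoplus_{k\in\ZZ^n}M_k$, where
$D(u,0)$ acts on $M_k$ as $(u,k+\alpha)$ for $u\in\CC^n$. Each $M_k$ is finite
dimensional, and $T_rM_k=M_{k+Nr}$.

\subsection{}
For $s\in\Gamma$ put $Z_s=\{K(v,s):v\in\CC^{n+1}\}$. Let
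$R=\bigoplus_{s\in\Gamma}R_s$ be the commutative graded algebra of operators on
$M$ generated by all the $Z_s$. For $X\in\TT^0$ the map $a\mapsto[X,a]$ is a
derivation of $R$.

\begin{lem}\label{field}
Every non-zero element of $R_s$ is bijective on $M$, and $\dim R_s\le1$.
\end{lem}

\begin{proof}
Let $M^\circ$ be the sum of the $M_k$ over a set of representatives of
$\ZZ^n/N\Gamma$. It is finite dimensional, and $M=\sum_rT_rM^\circ$.

Suppose that the nilradical $\mathfrak N$ of $R$ is non-zero. By (F4),
$\mathfrak NM$ is a submodule, so it equals $M$. Then $M^\circ\subset JM$ for
some finitely generated ideal $J\subset\mathfrak N$. Applying the $T_r$ gives
$M=JM$, which is impossible because $J$ is nilpotent. Hence $\mathfrak N=0$.

Next suppose that $a\in R$ has a non-zero kernel. The identity
\[
a^{j+1}X=Xa^{j+1}-(j+1)[X,a]\,a^j\qquad(X\in\TT^0)
\]
shows that $\bigcup_j\ker a^j$ is a submodule, so it equals $M$. Some power of
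$a$ therefore kills $M^\circ$, and hence kills $M$. Thus $a\in\mathfrak N=0$.

Finally let $0\ne a\in R_s$. Each map $a^N\colon M_k\to M_{k+Ns}$ is an
injection between spaces of equal dimension, so $a$ is bijective. For
$a'\in R_s$, let $c$ be an eigenvalue of $a^{-1}a'$ on a non-zero $M_k$. Then
$a'-ca$ has a non-zero kernel, so $a'=ca$.
\end{proof}

The next lemma says that the action in degree zero cannot be exceptional. We
shall use it three times.

\begin{lem}\label{jump}
Let $x,x'\in\fg_{\bar0}$ be $\fh$-weight vectors of opposite weights, let
$r\mapsto y_r$ be a homomorphism $\Gamma\to GL(M)$, and let $c,c'\in\CC$.
Suppose that, for all $q,s\in\Gamma$, the element
\[
[x'(p-q),x(s-p)]=[x',x](s-q)+(x'|x)K(p-q,s-q)
\]
acts on $M$ as $c\,y_{s-q}$ if $s\ne q$, and as $c'$ if $s=q$. Then $c=c'$.
\end{lem}

\begin{proof}
Choose $k$ with $M_k\ne0$. For $s\in N\Gamma$ the spaces $M_{k-s}$ are non-zero,
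and their images $x(s-p)M_{k-s}$ all lie in one weight space of $V$. So there is
a finite relation $\sum_sx(s-p)w_s=0$ with $w_s\in M$ not all zero. Apply
$x'(p-q)$, which kills $M$, and then apply $y_q$. This gives
\[
c\sum_sy_sw_s+(c'-c)\,y_qw_q=0\qquad\text{for all }q\in\Gamma .
\]
A choice of $q$ with $w_q=0$ shows that the first term vanishes. A choice with
$w_q\ne0$ then gives $c'=c$.
\end{proof}

\begin{prop}\label{center}
For $s\in\Gamma$ and $1\le i\le n$, the element $t^sK_i$ acts on $M$ as zero.
The element $t^sK_0$ acts as $C_0y_s$, where $s\mapsto y_s$ is a homomorphism
$\Gamma\to GL(M)$.
\end{prop}

\begin{proof}
\emph{Step 1: no $Z_s$ kills $M$.} This is clear for $s=0$. Let $r,s\in\Gamma$
be linearly independent, and choose $u$ with $(u,r)=(u,s)=1$. Then
\[
[D(u,s-r),K(v,r)]=K(v,s)\qquad\text{whenever }(u,v)=0 .
\]
These elements exhaust $Z_s$, because $K(s,s)=0$. As $n\ge2$, it follows that if
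$Z_r$ kills $M$ for one $r\ne0$, then it does so for all $r\ne0$. Lemma
\ref{jump} with $x=x'=h$, $y_r=1$ and $c=0$ would then give $C_0=0$.

\emph{Step 2: the elements $t^sK_i$.} Let $r,s\in\Gamma$, and choose non-zero
$a\in R_r$ and $a'\in R_{s-r}$. The operators $a^{-1}h(r)$ and $a'^{-1}h(s-r)$
preserve each $M_k$. Their commutator is $(h|h)(aa')^{-1}K(r,s)$, which is a
scalar by Lemma \ref{field}. Taking the trace on a non-zero $M_k$ shows that
this scalar is zero. Since $\Gamma$ spans $\CC^n$, the first assertion follows.

\emph{Step 3: the elements $t^sK_0$.} Let $z_s$ be the operator $t^sK_0$ on $M$.
By Steps 1 and 2 and Lemma \ref{field}, it is invertible, and $z_sz_{s'}$ is a
non-zero multiple of $z_{s+s'}$. Fix non-zero $r\in\Gamma$ and $u\in\ZZ^n$ with
$(u,r)=0$. The logarithmic derivative
\[
s\longmapsto[D(u,r),z_s]\,z_s^{-1}=(u,s)\,z_{r+s}z_s^{-1}
\]
is then additive on $\Gamma$. It vanishes when $(u,s)=0$, so it factors through
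the infinite cyclic group $(u,\Gamma)$. Hence $z_{r+s}z_s^{-1}$ is the same for
all $s$ with $(u,s)\ne0$. Any two vectors outside $\QQ r$ admit a common such
$u$. So there is an operator $y_r$, a non-zero multiple of $z_r$, with
\begin{equation}\label{shift}
z_{r+s}=y_rz_s\qquad(s\in\Gamma\setminus\QQ r).
\end{equation}
Put $y_0=1$. Given $r$ and $r'$, a choice of $s$ outside three lines gives
$y_{r+r'}z_s=z_{r+r'+s}=y_ry_{r'}z_s$. Thus $y$ is a homomorphism.

Write $z_r=c_ry_r$. For linearly independent $r$ and $s$, equation \eqref{shift}
gives $c_s=c_{r+s}=c_r$. Hence $c_r$ has the same value for all $r\ne0$. By
Lemma \ref{jump} with $x=x'=h$, this value is $C_0$.
\end{proof}

\subsection{}
Let $B\subset A_n$ be the span of the $t^r$ with $r\in\Gamma$, and let $\fm$ be
its maximal ideal spanned by the elements $t^r-1$. We let $t^r$ act on $M$ as
$y_r$, and put
\[
\Vt=M/\fm M .
\]
Since $\bigoplus_{r\in\Gamma}M_{k+r}\cong B\otimes M_k$, the space $\Vt$ is
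finite dimensional and $\Lambda$-graded, and each projection
$M_k\to\Vt_{\bar k}$ is bijective. We thus identify
\[
M=\bigoplus_{k\in\ZZ^n}\Vt_{\bar k}\otimes t^k ,
\]
with $y_r$ acting as multiplication by $t^r$.

To treat $t^rd_0$ together with the loop algebra, put $\fa=\fg(0)\oplus\CC d_0$,
with $d_0$ central of degree $\bar0$, and write $d_0(r)=t^rd_0$. From now on
$u,v\in\CC^n$, $r,s\in\Gamma$ and $k,l\in\ZZ^n$.

On $M$ we have $[D(u,r),y_s]=(u,s)y_{r+s}$, and $[x(l),y_s]=0$ for
$x\in\fa_{\bar l}$. So the operators $x(l)$ and $y_{-r}D(u,r)-D(u,0)$ commute
with $B$. They induce operators $\rho_x(l)$ and $I(u,r)$ on $\Vt$, of degrees
$\bar l$ and $\bar0$, and
\begin{equation}\label{action}
\begin{aligned}
x(l)(w\otimes t^k)&=\rho_x(l)w\otimes t^{k+l},\\
D(u,r)(w\otimes t^k)&=\big(I(u,r)+(u,k+\alpha)\big)w\otimes t^{k+r}.
\end{aligned}
\end{equation}
Substitute \eqref{action} into the brackets of $\TT$. The terms in $Z$ vanish by
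Proposition \ref{center}, and we obtain
\begin{align}
[I(u,r),I(v,s)]&=I\big((u,s)v-(v,r)u,\,r+s\big)\label{II}\\
&\qquad-(u,s)I(v,s)+(v,r)I(u,r),\notag\\
[I(u,r),\rho_x(k)]&=(u,k)\big(\rho_x(k+r)-\rho_x(k)\big),\label{Irho}\\
[\rho_x(k),\rho_{x'}(l)]&=\rho_{[x,x']}(k+l).\label{rhorho}
\end{align}
Note that $I(u,0)=0$, and that $\rho_x(0)$ is a scalar for
$x\in\fa_{\bar0}=\fh\oplus\CC d_0$. So a graded subspace $U\subset\Vt$ stable
under the $I(u,r)$ and $\rho_x(l)$ with $r,l\ne0$ gives a submodule
$\bigoplus_kU_{\bar k}\otimes t^k$ of $M$. Hence $\Vt$ is
\emph{graded-irreducible} under these operators: its only stable graded
subspaces are $0$ and $\Vt$.

\section{}\label{sec4}

We now solve the relations \eqref{II}--\eqref{rhorho}. We first show that $I$
and $\rho$ are polynomial, and then bound their degrees.

\subsection{}
Fix $a\ne b$ in $\{1,\dots,n\}$ and give $A_n$ the Poisson bracket
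\[
\{F,G\}=d_aF\,d_bG-d_bF\,d_aG,\qquad\text{so that}\quad
\{t^k,t^l\}=(k_al_b-k_bl_a)\,t^{k+l}.
\]

\begin{lem}\label{poisson}
Let $E=t^kB$, and let $J\subset E$ be a subspace of finite codimension with
$\{\fm^2,J\}\subset J$. Then there is a polynomial map $P\colon\CC^n\to E/J$
such that $t^q+J=P(q)$ for all $q\in k+\Gamma$ with $(q_a,q_b)\ne(0,0)$.
\end{lem}

\begin{proof}
Let $B'=\{F\in B:\{F,E\}\subset J\}$. It contains the kernel of the action
$\fm^2\to\End(E/J)$, so it has finite codimension in $B$. The Jacobi identity
gives $\{\fm^2,B'\}\subset B'$. The identity
\[
\{FG,H\}=\{F,GH\}+\{G,FH\}
\]
shows that $B'$ is an associative subalgebra.

The ideal $\fc=\{F\in B:FB\subset B'\}$ is the kernel of the multiplication map
$B'\to\End(B/B')$, so it too has finite codimension. For $G\in\fm^2$ the
derivation $\{G,\cdot\}$ preserves $B'$, and hence preserves $\fc$. By (F4) it
induces a derivation of $B/\sqrt{\fc}$. This algebra is spanned by idempotents,
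so that derivation is zero. Thus $\{\fm^2,B\}\subset\sqrt\fc$. Choose
$r,s\in\Gamma$ for which $\{t^r,t^s\}$ is non-zero, and hence a unit. For
$G\in\fm^2$ we get
\[
G\{t^r,t^s\}=\{Gt^r,t^s\}-t^r\{G,t^s\}\in\sqrt\fc .
\]
So $\fm^2\subset\sqrt\fc$, and therefore $\fm^L\subset\fc\subset B'$ for some
$L$.

By the binomial expansion, the class of $t^r$ in $B/\fm^L$ is a polynomial
function of $r\in\Gamma$. Hence, for each $l\in k+\Gamma$, the class of
\[
\{t^{q-l},t^l\}=(q_al_b-q_bl_a)\,t^q
\]
in $E/J$ is a polynomial function of $q\in k+\Gamma$. These $l$ span $\CC^n$, so
the classes of $q_at^q$ and $q_bt^q$ are given by polynomials $P'$ and $P''$.
From $q_bP'=q_aP''$ we get $P'=q_aP$ and $P''=q_bP$ for a polynomial $P$, which
has the required property.
\end{proof}

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\CC^n$, and
put $I_{ab}(r)=I(r_a\varepsilon_b-r_b\varepsilon_a,r)$.

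\begin{prop}\label{poly}
There are polynomial maps $P_{ab},Q_x\colon\CC^n\to\End\Vt$, for $a\ne b$ and
$x\in\fa_{\bar k}$, such that
\[
I_{ab}(r)=P_{ab}(r)\ \text{ if }(r_a,r_b)\ne(0,0),\qquad
\rho_x(l)=Q_x(l)\ \text{ if }0\ne l\in k+\Gamma .
\]
\end{prop}

\begin{proof}
Regard $I_{ab}$ and $\rho_x$ as linear maps on $B$ and $t^kB$, sending $t^r$ to
$I_{ab}(r)$ and $t^l$ to $\rho_x(l)$. Relations \eqref{II} and \eqref{Irho} give
\begin{align*}
[I_{ab}(r),I_{ab}(s)]&=(r_as_b-r_bs_a)\big(I_{ab}(r+s)-I_{ab}(r)-I_{ab}(s)\big),\\
[I_{ab}(r),\rho_x(l)]&=(r_al_b-r_bl_a)\big(\rho_x(l+r)-\rho_x(l)\big).
\end{align*}
If $G=\sum g_rt^r$ lies in $\fm^2$, then $\sum g_rr=0$. So for $G,G'\in\fm^2$
and $H\in t^kB$ the subtracted terms drop out, and
\[
[I_{ab}(G),I_{ab}(G')]=I_{ab}(\{G,G'\}),\qquad
[I_{ab}(G),\rho_x(H)]=\rho_x(\{G,H\}).
\]
Also $\{\fm^2,\fm^2\}\subset\fm^2$. Lemma \ref{poisson} therefore applies to
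$J=\fm^2\cap\ker I_{ab}\subset B$ and to $J=\ker\rho_x\subset t^kB$. The
polynomials obtained for $\rho_x$ from different pairs $(a,b)$ agree on a
Zariski dense set, so they coincide.
\end{proof}

\subsection{}
The coefficients of a polynomial lie in the span of its values on any Zariski
dense set. Hence those of $P_{ab}$ preserve the $\Lambda$-grading, and those of
$Q_x$ shift it by the degree of $x$. Let $\fp_i$ be the span of the coefficients
of all monomials of degree $i$ in all the $P_{ab}$. Define $\fq_i$ in the same
way from the $Q_x$, and put $\fl=\sum_i(\fp_i+\fq_i)$. Then $\Vt$ is
graded-irreducible under $\fl$, because for $r\ne0$ the non-zero vectors
$r_a\varepsilon_b-r_b\varepsilon_a$ span $r^\perp$.

\begin{lem}\label{degree}
Each $Q_x$ is constant and commutes with all $P_{ab}(r)$. Each $P_{ab}$ has only
terms of degrees $1$ and $2$, and $\fp_1$ consists of scalars.
\end{lem}

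\begin{proof}
Let $u\wedge v$ be the skew-symmetric matrix $q\mapsto(u,q)v-(v,q)u$. Define
$P_\omega$ for all skew-symmetric $\omega$ by linearity, starting from
$P_{\varepsilon_a\wedge\varepsilon_b}=P_{ab}$. Then
$P_\omega(r)=I(\omega r,r)$ if $r_1\cdots r_n\ne0$. Relations
\eqref{II}--\eqref{rhorho} become
\begin{align}
[P_\omega(r),P_{\omega'}(s)]&=P_\zeta(r+s)-P_\zeta(r)-P_\zeta(s),
\qquad\zeta=\omega r\wedge\omega's,\label{PP}\\
[P_\omega(r),Q_x(k)]&=(\omega r,k)\big(Q_x(k+r)-Q_x(k)\big),\label{PQ}\\
[Q_x(k),Q_{x'}(l)]&=Q_{[x,x']}(k+l).\label{QQ}
\end{align}
These hold on Zariski dense sets, so they are identities of polynomials.

We compare coefficients, noting that $\zeta$ is bilinear in $r$ and $s$. Apart
from the term $-P_\zeta(0)$, every term on the right of \eqref{PP} and
\eqref{PQ} has degree at least $2$ in $r$. Hence $[\fp_0,\fl]=0$ and
$[\fp_1,\fl]\subset\fp_0$. For $j\ge0$ put $\fl_j=\fp_{j+2}+\fq_j$. Counting
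total degrees gives $[\fl_i,\fl_j]\subset\fl_{i+j}$, and $\fl_j=0$ for large
$j$. So $\fl$ is a Lie algebra, and
\[
\fn=\fp_0+\fp_1+\sum_{j\ge1}\fl_j
\]
is a solvable ideal of $\fl$.

The character group of $\Lambda$ acts on $\Vt$ through the grading, and it
normalizes $\fl$. So the sum of all irreducible $\fl$-submodules is graded, and
therefore equals $\Vt$. By (F3), $\fn$ is central in $\fl$. In particular the
eigenspaces of an element of $\fp_1$ are graded submodules, so that element is a
scalar.

Since $\fn$ is central, the left side of \eqref{PQ} does not depend on $k$. The
right side vanishes at $k=0$. So both sides vanish identically, which proves the
assertions about $Q_x$.

For the same reason, the left side of \eqref{PP} is homogeneous of degree $2$ in
each of $r$ and $s$. Take $\omega=\omega'=\varepsilon_a\wedge\varepsilon_b$, so
that $\zeta=(r_as_b-r_bs_a)\omega$. It follows that
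$P_{ab}(r+s)-P_{ab}(r)-P_{ab}(s)$ is bilinear. Let $P^{(i)}_{ab}$ be the
homogeneous part of degree $i$. Putting $s=r$, we see that
$\sum_i(2^i-2)P^{(i)}_{ab}(r)$ is homogeneous of degree $2$. Hence
$P^{(i)}_{ab}=0$ for $i\ne1,2$.
\end{proof}

Write $ru^T=\sum_{i,j}u_ir_jE_{ji}$, where the $E_{ji}$ are the matrix units of
$\mathfrak{gl}_n$. The matrices $ru^T$ with $0\ne r\in\Gamma$ and $(u,r)=0$ span
$\fsl_n$.

\begin{prop}\label{sln}
There are $\gamma\in\CC^n$ and a representation $\pi$ of $\fsl_n$ on $\Vt$,
preserving the grading, such that $I(u,r)=(u,\gamma)+\pi(ru^T)$ for all
$r\ne0$.
\end{prop}

\begin{proof}
Put $P_{aa}=0$. The linearity of $I(u,r)$ in $u$ gives $P_{ba}=-P_{ab}$ and
\[
r_cP^{(i)}_{ab}+r_aP^{(i)}_{bc}+r_bP^{(i)}_{ca}=0 .
\]
Apply $\partial_c=\partial/\partial r_c$ and sum over $c$. By Euler's identity,
\[
(n+i-2)P^{(i)}_{ab}
=r_a\sum_c\partial_cP^{(i)}_{cb}-r_b\sum_c\partial_cP^{(i)}_{ca}.
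\]
Only $i=1,2$ occur, and for these $n+i-2\ne0$. Hence
$P_{ab}=r_a\Phi_b-r_b\Phi_a$, where each $\Phi_b$ has degree at most $1$, with
constant term in $\fp_1$ and linear coefficients in $\fp_2$. Thus
$I(u,r)=\sum_bu_b\Phi_b(r)$ for $r\ne0$, since this holds for a set of $u$
spanning $r^\perp$.

Let $\gamma_b$ be the scalar $\Phi_b(0)$, and let $\pi$ be the linear map sending
$E_{ab}$ to the coefficient of $r_a$ in $\Phi_b$. This gives the stated formula.
Substitute it into \eqref{II} with $r,s\ne0$. This is legitimate also when
$r+s=0$, for then $(u,s)v-(v,r)u=0$. The scalars cancel, leaving
\[
[\pi(ru^T),\pi(sv^T)]=\pi\big((u,s)\,rv^T-(v,r)\,su^T\big)=\pi([ru^T,sv^T]).
\]
So the restriction of $\pi$ to $\fsl_n$ is a representation.
\end{proof}

\section{The irreducible integrable modules for $\TT$}\label{sec5}

Let $W_1$ be a finite dimensional irreducible $\fsl_n$-module. Let
$W_2=\bigoplus_{\bar k\in\Lambda}W_{2,\bar k}$ be a finite dimensional
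$\Lambda$-graded $\fg(0)$-module which is graded-irreducible. Let
$\alpha,\beta\in\CC^n$, $\chi_0,\chi\in\CC$ and $C_0>0$. Following \cite{RSB},
put
\[
M'=\bigoplus_{k\in\ZZ^n}W_1\otimes W_{2,\bar k}\otimes t^k .
\]
Let $\fsl_n$ act on the first factor of $W_1\otimes W_2$, and $\fg(0)$ on the
second. For $w\in W_1\otimes W_{2,\bar k}$, $x\in\fg(0)_{\bar l}$, $u\in\CC^n$
and $r,s\in\Gamma$ with $r\ne0$, define
\begin{equation}\label{model}
\begin{aligned}
x(l)(w\otimes t^k)&=xw\otimes t^{k+l},\\
D(u,r)(w\otimes t^k)&=\big((u,k+\beta)+ru^T\big)w\otimes t^{k+r},\\
D(u,0)(w\otimes t^k)&=(u,k+\alpha)\,w\otimes t^k,\\
t^sK_i(w\otimes t^k)&=\delta_{i,0}\,C_0\,w\otimes t^{k+s},\\
t^rd_0(w\otimes t^k)&=\chi\,w\otimes t^{k+r},\qquad
d_0(w\otimes t^k)=\chi_0\,w\otimes t^k .
\end{aligned}
\end{equation}
Substitution in the brackets shows that $M'$ is a $\TT^0$-module. A submodule is
$\ZZ^n$-graded and stable under the $t^sK_0$. It therefore has the form
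$\bigoplus_kU_{\bar k}\otimes t^k$, where $U$ is a graded
$\fsl_n\oplus\fg(0)$-submodule of $W_1\otimes W_2$. So $M'$ is irreducible.

Let $\TT^+$ act on $M'$ as zero, and put
$\mathcal M=\operatorname{Ind}_{\TT^0\oplus\TT^+}^{\TT}M'$. Every proper
submodule of $\mathcal M$ is a weight module meeting the top component $M'$
trivially. Hence the sum $\mathcal M^{\mathrm{rad}}$ of all proper submodules is
the unique maximal submodule.

\begin{thm}[Eswara Rao, Sharma and Batra]\label{main}
Let $V$ be an irreducible integrable $\TT$-module with finite dimensional weight
spaces. Suppose that $K_0$ acts as $C_0>0$ and that $K_1,\dots,K_n$ act as zero.
Then $V\cong\mathcal M/\mathcal M^{\mathrm{rad}}$ for some
$W_1,W_2,\alpha,\beta,\chi_0,\chi$ as above.
\end{thm}

\begin{proof}
By Theorem \ref{top}, $V$ is an irreducible quotient of the module induced from
$M$. So it suffices to show that $M\cong M'$.

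By Lemma \ref{degree} and \eqref{QQ}, the map $x\mapsto Q_x$ is a graded
representation of $\fa$ on $\Vt$. It commutes with the representation $\pi$ of
Proposition \ref{sln}, and $\Vt$ is graded-irreducible under $\fsl_n\oplus\fa$.
The subalgebra $\fh\oplus\CC d_0$ is central and has degree $\bar0$, so it acts
by scalars. Say $\fh$ acts by $\lambda'\in\fh^*$, and $Q_{d_0}=\chi$.

The isotypic components of $\Vt$ for $\fsl_n$ are graded submodules, so there is
only one. Thus $\Vt=W_1\otimes W_2$, where $W_1$ is irreducible and
$W_2=\operatorname{Hom}_{\fsl_n}(W_1,\Vt)$ is a graded-irreducible
$\fg(0)$-module. Put $\beta=\alpha+\gamma$. Then \eqref{action} and Propositions
\ref{center}, \ref{poly} and \ref{sln} give all the formulas \eqref{model},
except for the case $l=0$ of the first.

That case is the assertion $\lambda'=\lambda$. Let $x,x'\in\fg_{\bar0}$ be root
vectors for opposite roots. Lemma \ref{jump} applies with
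\[
c=\lambda'([x',x])+(x'|x)m_0C_0,\qquad c'=\lambda([x',x])+(x'|x)m_0C_0 .
\]
The elements $[x',x]$ span $\fh$, so $\lambda'=\lambda$.
\end{proof}

\begin{rmk}
The formulas in \cite[Section 5]{RSB} contain two further parameters: a scalar
for the action of $t^rK_0$ and a functional for the action of $\fh\otimes t^r$,
where $r\ne0$. We have shown that these equal $C_0$ and $\lambda$.

In \cite{RSB} the radical of $\fg(0)$ is also described separately, by a
character $\psi$. To recover that description, let $\overline W_2$ be an
irreducible quotient of the ungraded $\fg(0)$-module $W_2$. By (F3) the radical
acts on it by a character $\psi$, and so the Levi factor acts irreducibly. The
formulas \eqref{model} define a $\TT^0$-module
$W_1\otimes\overline W_2\otimes A_n$. The natural map from $M'$ to this module
is non-zero, so it identifies $M'$ with an irreducible submodule.

If $\overline W_2$ admits a compatible $\Lambda$-grading, then a non-zero
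homogeneous component of the map $W_2\to\overline W_2$ is an isomorphism, up to
a shift of the grading. No such grading exists when $\psi$ is non-zero on an
element of non-zero degree. This is why the irreducibility of the graded module
$W_2$ is understood in the graded sense.
\end{rmk}

\begin{rmk}
The same proof covers every non-zero action of $K_0,\dots,K_n$. By (F1),
$(e|f)K(q,0)$ acts as an integer for all $q\in\Gb$. So a change of basis of
$\ZZ^{n+1}$ brings these scalars to the form $(C_0,0,\dots,0)$ with $C_0>0$. In
the new basis $\Gb$ need not be a sum of coordinate subgroups. However, we used
only that $\Gb$ has finite index, that $\Gamma=\Gb\cap\ZZ^n$, and that $p$ is an
element of $\Gb$ with positive zeroth coordinate $m_0$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ABFP} B. Allison, S. Berman, J. Faulkner and A. Pianzola,
\emph{Multiloop realization of extended affine Lie algebras and Lie tori},
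Trans. Amer. Math. Soc. 361 (2009).

\bibitem{B1} Y. Billig, \emph{Jet modules}, Canad. J. Math. 59 (2007);
arXiv:math/0412119.

\bibitem{B2} Y. Billig, \emph{Representations of toroidal extended affine Lie
algebras}, J. Algebra 308 (2007).

\bibitem{BL} Y. Billig and M. Lau, \emph{Irreducible modules for extended affine
Lie algebras}, J. Algebra 327 (2011); arXiv:1002.2262.

\bibitem{BT} Y. Billig and J. Talboom, \emph{Classification of category
$\mathcal J$ modules for divergence zero vector fields on a torus}, J. Algebra
500 (2018); arXiv:1607.07067.

\bibitem{BZ} Y. Billig and K. Zhao, \emph{Weight modules over exp-polynomial Lie
algebras}, J. Pure Appl. Algebra 191 (2004).

\bibitem{C} V. Chari, \emph{Integrable representations of affine Lie-algebras},
Invent. Math. 85 (1986).

\bibitem{CP} V. Chari and A. Pressley, \emph{Weyl modules for classical and
quantum affine algebras}, Represent. Theory 5 (2001).

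\bibitem{CLT} F. Chen, Z. Li and S. Tan, \emph{Classification of integrable
representations for toroidal extended affine Lie algebras}, arXiv:1803.01324.

\bibitem{R} S. Eswara Rao, \emph{Classification of irreducible integrable
modules for toroidal Lie algebras with finite dimensional weight spaces},
J. Algebra 277 (2004).

\bibitem{RB} S. Eswara Rao and P. Batra, \emph{On integrable modules for the
twisted full toroidal Lie algebra}, arXiv:1509.02759.

\bibitem{RJ} S. Eswara Rao and C. Jiang, \emph{Classification of irreducible
integrable representations for the full toroidal Lie algebras}, J. Pure Appl.
Algebra 200 (2005).

\bibitem{RSB} S. Eswara Rao, S. S. Sharma and P. Batra, \emph{Integrable modules
for twisted toroidal extended affine Lie algebras}, arXiv:1802.09823.

\bibitem{G} J. Grabowski, \emph{Lie algebras connected with associative ones},
Rend. Circ. Mat. Palermo (2) Suppl. 9 (1985), 109--116.

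\bibitem{GL} X. Guo and G. Liu, \emph{Jet modules for the centerless
Virasoro-like algebra}, arXiv:1611.02034.

\bibitem{GLZ} X. Guo, G. Liu and K. Zhao, \emph{Irreducible Harish-Chandra
modules over extended Witt algebras}, Ark. Mat. 52 (2014).

\bibitem{He} I. N. Herstein, \emph{On the Lie and Jordan rings of a simple
associative ring}, Amer. J. Math. 77 (1955), 279--285.

\bibitem{Hu} J. E. Humphreys, \emph{Introduction to Lie algebras and
representation theory}, Springer, 1972.

\bibitem{K} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition,
Cambridge University Press, 1990.

\bibitem{Mu} S. Mukherjee, \emph{Classification of irreducible Harish-Chandra
modules over extended divergence-zero Lie algebras}, arXiv:2605.03985.

\bibitem{NSS} E. Neher, A. Savage and P. Senesi, \emph{Irreducible
finite-dimensional representations of equivariant map algebras}, Trans. Amer.
Math. Soc. 364 (2012).

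\end{thebibliography}

\end{document}
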